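# A short proof that no new pointlike fields appear in the scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bostelmann, D'Antoni and Morsella proved that if a local net satisfies a scale-invariant phase space condition, then its Buchholz–Verch scaling limits satisfy the weaker microscopic phase space condition, and the dimensions of the spaces of pointlike fields do not increase. We give a short, self-contained proof based on one lemma of linear algebra, applied once before and once after the limit. The proof also shows that the scale-invariant condition itself passes to the limit.

## 1. Setting and results

### Phase space conditions

Let $\mathcal O\mapsto\mathfrak A(\mathcal O)$ be a Poincaré covariant local net of von Neumann algebras on a Hilbert space $\mathcal H$, with vacuum $\Omega$ and Hamiltonian $H\ge0$. Write $\mathfrak A(r)$ for the algebra of the double cone of radius $r$ centred at the origin, and $\mathfrak A(r)_1$ for its closed unit ball. Let $P(E)$ be the spectral projection of $H$ for $[0,E]$, and let $R=(1+H)^{-1}$.

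A *form* is a sesquilinear form on $\mathcal D=\bigcup_E P(E)\mathcal H$. Bounded operators are regarded as forms. For a form $\phi$ put
$$\|\phi\|_E=\|P(E)\phi P(E)\|,\qquad \|\phi\|^{(\ell)}=\|R^\ell\phi R^\ell\|,$$
allowing the value $\infty$.

Let $\Sigma$ be the space of normal functionals on $B(\mathcal H)$. The space of smooth functionals is $\mathcal S=C^\infty(\Sigma)=\bigcap_{\ell>0}R^\ell\Sigma R^\ell$, with norms $\|\sigma\|^{(\ell)}=\|\sigma(R^{-\ell}\cdot R^{-\ell})\|$. Its dual $\mathcal S^*$ consists of the forms with $\|\phi\|^{(\ell)}<\infty$ for some $\ell$, and
$$|\sigma(\phi)|\le\|\sigma\|^{(\ell)}\|\phi\|^{(\ell)}.$$

For $\gamma\ge0$, the field space $\Phi_\gamma$ is defined in [1] by
$$N_\gamma=\{\sigma\in\mathcal S:\ \|\sigma|_{\mathfrak A(r)}\|=O(r^{\gamma+\delta})\text{ as }r\to0,\text{ for some }\delta>0\},$$
$$\Phi_\gamma=\{\phi\in\mathcal S^*:\ \sigma(\phi)=0\text{ for all }\sigma\in N_\gamma\}.$$

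The phase space conditions of [1] concern continuous finite-rank maps $\psi:\mathcal S\to\Sigma$. We state them, equivalently, for the adjoints $T=\psi^*$. These are the finite sums
$$TA=\sum_j\sigma_j(A)\phi_j,\qquad \sigma_j\in\Sigma,\quad\phi_j\in\mathcal S^*,$$
which we call *expansions*.

**Condition $\mathrm I_\gamma$.** There are an expansion $T$ and $\ell\ge0$ such that all $\|\phi_j\|^{(\ell)}$ are finite and
$$\sup_{A\in\mathfrak A(r)_1}\|A-TA\|^{(\ell)}=o(r^\gamma)\qquad(r\to0).$$

**Condition $\mathrm{II}_\gamma$.** There are an expansion $T$ and $c,\varepsilon,r_1>0$ such that, for $E\ge1$ and $A\in\mathfrak A(r)_1$,
$$\|TA\|_E\le c(1+Er)^\gamma\quad\text{if }r\le r_1,$$
$$\|A-TA\|_E\le c(Er)^{\gamma+\varepsilon}\quad\text{if }Er\le r_1.$$

Conditions I and II require these statements for every $\gamma\ge0$.

### The scaling limit

The scaling algebra $\underline{\mathfrak A}(\mathcal O)$ of [1] consists of the bounded functions $\lambda\mapsto\underline A_\lambda\in\mathfrak A(\lambda\mathcal O)$, $\lambda>0$, on which the transformations
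$$(\underline\alpha_{\mu,x,\Lambda}\underline A)_\lambda=\alpha_{\lambda\mu x,\Lambda}(\underline A_{\lambda\mu})$$
act continuously in the supremum norm. Here $\alpha$ is the Poincaré action and $\mu>0$. These are unital C\*-algebras, and $\underline{\mathfrak A}$ denotes the norm closure of their union.

A *multiplicative mean* is a character of the algebra of bounded functions on $(0,1]$. Equivalently, it is the limit along an ultrafilter $\mathcal U$ on $(0,1]$. Fix one, and let $(\pi_0,\mathcal H_0,\Omega_0)$ be the GNS triple of the state
$$\underline A\mapsto\lim_{\mathcal U}\langle\Omega,\underline A_\lambda\Omega\rangle .$$
The limit net is $\mathfrak A_0(\mathcal O)=\pi_0(\underline{\mathfrak A}(\mathcal O))''$. The state is invariant under the time translations
$$(\underline\alpha_t\underline A)_\lambda=e^{it\lambda H}\underline A_\lambda e^{-it\lambda H},$$
so $e^{itH_0}\pi_0(\underline A)\Omega_0=\pi_0(\underline\alpha_t\underline A)\Omega_0$ defines a strongly continuous unitary group. Its generator $H_0$ is the limit Hamiltonian. Objects of the limit theory carry the subscript $0$.

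### Previous results

The scaling limit is due to Buchholz and Verch [4]. Condition I is due to Bostelmann, who showed that it makes the $\Phi_\gamma$ finite-dimensional spaces of Wightman fields [2] with operator product expansions [3]. Other phase space properties of scaling limits, of compactness and nuclearity type, are studied in [5, 6].

The main theorem of Bostelmann, D'Antoni and Morsella is the following.

> **[1, Theorem 3.7].** If $\mathfrak A$ satisfies Condition II and the mean is multiplicative, then $\mathfrak A_0$ satisfies Condition I, and $\dim\Phi_{0,\gamma}\le\dim\Phi_\gamma$.

I know of no other proof of it, and of no stronger version.

### The result of this paper

**Theorem.** *Let $\gamma\ge0$, let $\mathfrak A$ satisfy $\mathrm{II}_\gamma$, and let the mean be multiplicative. Then:*

1. *$\mathfrak A_0$ satisfies $\mathrm{II}_\gamma$, and therefore $\mathrm I_\gamma$.*
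2. *$\dim\Phi_{0,\gamma}\le\dim\Phi_\gamma<\infty$.*
3. *There are a basis $\phi_1,\dots,\phi_n$ of $\Phi_\gamma$, functionals $\sigma_1,\dots,\sigma_n\in\mathcal S$ and $r_1>0$ such that every element of $\Phi_{0,\gamma}$ is the limit, in the sense of Lemma 2, of a multiplicatively renormalized field*
$$\sum_{j=1}^nZ_{j,\lambda}\phi_j,\qquad Z_{j,\lambda}=\sigma_j(\underline A_\lambda),\quad\underline A\in\underline{\mathfrak A}(r_1).$$

Parts 1 and 2 contain [1, Theorem 3.7]. Part 3 is the consequence drawn in [1, §3.3]. What is new is the simpler proof and the conclusion that the limit satisfies Condition II. The subsequent results of [1] on uniform approximation and product expansions (Theorems 3.8 and 4.2) are separate statements and are not treated here.

The proof uses no result from [1–6]. Besides the spectral theorem and basic C\*-algebra theory, it uses two textbook facts.

* **Ultrapowers** [7]. The bounded families $(\xi_\lambda)_{0<\lambda\le1}$ in $\mathcal H$, modulo those with $\lim_{\mathcal U}\|\xi_\lambda\|=0$, form a Hilbert space $\mathcal H_{\mathcal U}$ with inner product $\lim_{\mathcal U}\langle\xi_\lambda,\eta_\lambda\rangle$. We write $[\xi_\lambda]$ for the class of a family.
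* **Kaplansky's density theorem** [8]. If $\pi$ is a unital representation of a C\*-algebra $\mathfrak C$, the image of the unit ball of $\mathfrak C$ is ultraweakly dense in the unit ball of $\pi(\mathfrak C)''$.

## 2. Two elementary estimates

Fix $\gamma\ge0$. Sections 2 and 3 apply to any increasing family of von Neumann algebras $\mathfrak A(r)$ and any self-adjoint $H\ge0$.

**Condition $\mathrm{II}_\gamma$ as a single inequality.** Put
$$w_\varepsilon(t)=\min(t^\gamma,t^{\gamma+\varepsilon}).$$
In $\mathrm{II}_\gamma$ we may shrink $r_1$ so that $r_1\le1$. Up to the value of $c$, its two bounds are then equivalent to
$$\|A-TA\|_E\le c\,w_\varepsilon(Er)\qquad(E\ge1,\ r\le r_1,\ A\in\mathfrak A(r)_1).\tag{1}$$

To see this, let $t=Er$. For $t\le r_1$, inequality (1) is the second bound. For $t>r_1$, the first bound gives $\|A-TA\|_E\le1+c(1+t)^\gamma$. This is at most a constant times $w_\varepsilon(t)$, because $1+t\le2t/r_1$ and $w_\varepsilon(t)\ge r_1^\varepsilon t^\gamma$. Conversely, (1) contains the second bound and gives $\|TA\|_E\le1+ct^\gamma$, hence the first.

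**From cutoffs to damping.** For every form $\phi$ and every $\beta\ge0$,
$$\|\phi\|_E\le aE^\beta\ \text{ for all }E\ge1\quad\Longrightarrow\quad\|\phi\|^{(\beta+1)}\le4^{\beta+2}a.\tag{2}$$

Indeed, let $\ell=\beta+1$, $Q_0=P(1)$ and $Q_j=P(2^j)-P(2^{j-1})$ for $j\ge1$. Then $\|R^\ell Q_j\|\le2^{(1-j)\ell}$ and $\|Q_j\phi Q_k\|\le a2^{(j+k)\beta}$. Hence
$$\|R^\ell\phi R^\ell\|\le4^\ell a\sum_{j,k\ge0}2^{-j-k}=4^{\ell+1}a.$$

Together, (1) and (2) give $\sup_{A\in\mathfrak A(r)_1}\|A-TA\|^{(\ell)}=O(r^{\gamma+\varepsilon})$ for every $\ell\ge\gamma+\varepsilon+1$. Thus **$\mathrm{II}_\gamma$ implies $\mathrm I_\gamma$**.

## 3. The projection lemma

To verify $\mathrm{II}_\gamma$, it suffices that a dense set of local operators lies close to a fixed finite-dimensional space. The approximating element need not depend linearly or continuously on the operator.

**Lemma 1.** *Let $V$ be a finite-dimensional space of forms, and let $c,\varepsilon>0$ and $0<r_1\le1$. For each $r\le r_1$, let $\mathcal B(r)$ be an ultraweakly dense subset of $\mathfrak A(r)_1$. Suppose that for each $r\le r_1$ and $A\in\mathcal B(r)$ there is $v\in V$ with*
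$$\|A-v\|_E\le c\,w_\varepsilon(Er)\qquad\text{for all }E\ge1.\tag{3}$$
*Then $\Phi_\gamma\subset V$. Moreover, (1) holds, with new constants $c$ and $\varepsilon$, for an expansion*
$$pA=\sum_{j=1}^n\sigma_j(A)\phi_j$$
*in which $\phi_1,\dots,\phi_n$ is a basis of $\Phi_\gamma$ and $\sigma_j\in\mathcal S$.*

*Proof.* Every $v$ occurring in (3) satisfies $\|v\|_E\le(1+c)E^\gamma$ for $E\ge1$. Replace $V$ by the span of these $v$. Then $\|\phi\|_E=O(E^\gamma)$ for every $\phi\in V$, so $V\subset\mathcal S^*$ by (2). Applying (2) to (3), we find for each $\sigma\in\mathcal S$ a constant $C_\sigma$ such that
$$|\sigma(A-v)|\le C_\sigma r^{\gamma+\varepsilon}\qquad\text{for all }r,A,v\text{ as in (3)}.\tag{4}$$

Suppose $\sigma\in\mathcal S$ annihilates $V$. By (4), $|\sigma(A)|\le C_\sigma r^{\gamma+\varepsilon}$ on $\mathcal B(r)$, hence on $\mathfrak A(r)_1$ because $\sigma$ is normal. So $\sigma\in N_\gamma$. Consequently each $\phi\in\Phi_\gamma$ vanishes on the common kernel of a basis of $V$, and is therefore a linear combination of that basis. This proves $\Phi_\gamma\subset V$.

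Extend a basis $\phi_1,\dots,\phi_n$ of $\Phi_\gamma$ to a basis $\phi_1,\dots,\phi_m$ of $V$. The linear space $\mathcal S$ separates the points of $V$. By the definition of $\Phi_\gamma$, the linear space $N_\gamma$ separates the points of $V/\Phi_\gamma$. A separating space of functionals on a finite-dimensional space is its whole dual, so we can choose $\sigma_1,\dots,\sigma_m\in\mathcal S$ with
$$\sigma_i(\phi_j)=\delta_{ij},\qquad\sigma_j\in N_\gamma\ \text{ for }j>n.$$
Take $\delta\in(0,\varepsilon]$ such that $\|\sigma_j|_{\mathfrak A(r)}\|=O(r^{\gamma+\delta})$ for all $j>n$, and define $p$ as in the statement.

Since $v=\sum_{j\le m}\sigma_j(v)\phi_j$, we have the identity
$$A-pA=(A-v)-\sum_{j\le m}\sigma_j(A-v)\,\phi_j+\sum_{j>n}\sigma_j(A)\,\phi_j.\tag{5}$$
By (4) and the choice of $\delta$, every coefficient in the two sums is at most a constant times $r^{\gamma+\delta}$ in modulus. Also $\|\phi_j\|_E=O(E^\gamma)$. Thus, with constants independent of $r\le r_1$, $A\in\mathcal B(r)$ and $E\ge1$,
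$$\|A-pA\|_E\le c\,w_\varepsilon(Er)+C(Er)^\gamma r^\delta\le(c+C)\,w_\delta(Er).$$
The last inequality uses $w_\varepsilon\le w_\delta$ and $r\le\min(1,Er)$.

Each matrix element of $A-pA$ is ultraweakly continuous in $A$, because the $\sigma_j$ are normal. The bound therefore extends from $\mathcal B(r)$ to $\mathfrak A(r)_1$. ∎

## 4. Limits of forms

The map $\pi_0(\underline A)\Omega_0\mapsto[\underline A_\lambda\Omega]$ is isometric. It identifies $\mathcal H_0$ with a closed subspace of $\mathcal H_{\mathcal U}$, on which
$$\pi_0(\underline A)[\xi_\lambda]=[\underline A_\lambda\xi_\lambda].\tag{6}$$

Call a representative $(\xi_\lambda)$ *admissible* if there is an $E$ with $\xi_\lambda\in P(E/\lambda)\mathcal H$ for all $\lambda\in(0,1]$. Call a family of forms $\underline\phi=(\phi_\lambda)_{0<\lambda\le1}$ *tame* if $\sup_\lambda\|\phi_\lambda\|_{E/\lambda}<\infty$ for every $E\ge1$.

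**Lemma 2.** *We have $H_0\ge0$, and every vector in $\mathcal D_0$ has an admissible representative. For a tame family, the formula*
$$(L\underline\phi)(\xi,\eta)=\lim_{\mathcal U}\phi_\lambda(\xi_\lambda,\eta_\lambda),$$
*evaluated on admissible representatives, defines a form on $\mathcal D_0$. The map $L$ is linear, $L\underline A=\pi_0(\underline A)$ for $\underline A\in\underline{\mathfrak A}$, and*
$$\|L\underline\phi\|_E\le\sup_\lambda\|\phi_\lambda\|_{2E/\lambda}.\tag{7}$$

*Proof.* Let $f\in C_c^\infty(\mathbb R)$, and write $f(x)=\int g(t)e^{itx}\,dt$ with $g$ a Schwartz function. For $\underline A\in\underline{\mathfrak A}$, the integral $\underline B=\int g(t)\,\underline\alpha_t\underline A\,dt$ converges in the norm of $\underline{\mathfrak A}$. Therefore
$$f(H_0)\pi_0(\underline A)\Omega_0=\pi_0(\underline B)\Omega_0=[\underline B_\lambda\Omega]=[f(\lambda H)\underline A_\lambda\Omega].$$
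By density and the bound $\|f(\lambda H)\|\le\|f\|_\infty$,
$$f(H_0)[\xi_\lambda]=[f(\lambda H)\xi_\lambda]\qquad\text{for all }[\xi_\lambda]\in\mathcal H_0.$$

Taking $f$ supported in $(-\infty,0)$ gives $H_0\ge0$. Taking $f=1$ on $[0,E]$ and $f=0$ on $[2E,\infty)$ shows that every $\xi\in P_0(E)\mathcal H_0$ has a representative with $\xi_\lambda\in P(2E/\lambda)\mathcal H$.

For bounded families $\xi_\lambda,\eta_\lambda\in P(E'/\lambda)\mathcal H$, tameness makes the limit exist, and
$$\Big|\lim_{\mathcal U}\phi_\lambda(\xi_\lambda,\eta_\lambda)\Big|\le\sup_\lambda\|\phi_\lambda\|_{E'/\lambda}\ \big\|[\xi_\lambda]\big\|\,\big\|[\eta_\lambda]\big\|.$$
Applied to differences of admissible representatives, this shows that $L\underline\phi$ is well defined. With $E'=2E$ it gives (7). Linearity is clear, and (6) gives $L\underline A=\pi_0(\underline A)$. ∎

## 5. Proof of the theorem

**Step 1: apply Lemma 1 to $\mathfrak A$.** Let $T$ satisfy (1). Take $V$ to be the range of $T$, $\mathcal B(r)=\mathfrak A(r)_1$ and $v=TA$. Lemma 1 shows that $n=\dim\Phi_\gamma$ is finite. It also gives an expansion $p=\sum_{j\le n}\sigma_j(\cdot)\phi_j$ with values in $\Phi_\gamma$ that satisfies (1). Denote its constants again by $c,\varepsilon,r_1$.

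**Step 2: pass to the limit.** Let $r\le r_1$ and $\underline A\in\underline{\mathfrak A}(r)_1$. For $\lambda\le1$ and $E\ge1$, apply (1) to $\underline A_\lambda\in\mathfrak A(\lambda r)_1$ at energy $E/\lambda$. The scale cancels:
$$\|\underline A_\lambda-p\underline A_\lambda\|_{E/\lambda}\le c\,w_\varepsilon(Er).$$
In particular, the family $p\underline A=(p\underline A_\lambda)$ is tame. By Lemma 2,
$$\|\pi_0(\underline A)-L(p\underline A)\|_E\le c\,w_\varepsilon(2Er)\le2^{\gamma+\varepsilon}c\,w_\varepsilon(Er).\tag{8}$$
The forms $L(p\underline A)$ all lie in the linear space
$$V_0=\{L(p\underline A):\ \underline A\in\underline{\mathfrak A}(r_1)\}.$$

**Step 3: $\dim V_0\le n$.** Suppose $L(p\underline A^0),\dots,L(p\underline A^n)$ were linearly independent functions on $\mathcal D_0\times\mathcal D_0$. Then there would be pairs $(\xi^k,\eta^k)$, $0\le k\le n$, at which their matrix of values is invertible. But with admissible representatives,
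$$\det\big(L(p\underline A^i)(\xi^k,\eta^k)\big)_{i,k}
=\lim_{\mathcal U}\det\big((p\underline A^i_\lambda)(\xi^k_\lambda,\eta^k_\lambda)\big)_{i,k}=0,$$
because for each $\lambda$ the $n+1$ forms $p\underline A^i_\lambda$ lie in the $n$-dimensional space $\Phi_\gamma$. This is a contradiction.

**Step 4: apply Lemma 1 to $\mathfrak A_0$.** By Kaplansky's theorem, $\mathcal B(r)=\pi_0(\underline{\mathfrak A}(r)_1)$ is ultraweakly dense in $\mathfrak A_0(r)_1$. Inequality (8) is hypothesis (3) for the finite-dimensional space $V_0$. Hence $\mathfrak A_0$ satisfies (1), and
$$\Phi_{0,\gamma}\subset V_0.$$
By Section 2, $\mathfrak A_0$ satisfies $\mathrm{II}_\gamma$ and $\mathrm I_\gamma$, which is part 1. The inclusion and Step 3 give part 2. The inclusion and the formula $p\underline A_\lambda=\sum_j\sigma_j(\underline A_\lambda)\phi_j$ give part 3. ∎

## 6. Comparison with the original proof

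**What is borrowed.** The plan of taking the limit of a finite-rank approximation, and using multiplicativity to bound its rank, comes from [1, §3.2]. Estimate (2) is a dyadic version of [1, Lemma 2.6]. Discarding rapidly decaying functionals is the mechanism behind the minimal-rank arguments of [2] and [1, Proposition 3.1]. Bostelmann observed that, once Condition I is known, projections onto the field spaces serve as approximating maps; see [3, §II]. Lemma 1 uses such a projection to *establish* a phase space condition, in scale-invariant form, from estimates on a dense set.

**What is removed.** The main obstacle in [1] is that the limiting approximation $\underline A\mapsto L(p\underline A)$ is defined on the scaling algebra, and is not known to be normal in the representation $\pi_0$. That paper takes normal parts of its coefficient functionals, using the universal representation. Normal parts do not commute with restriction to subalgebras, so this produces a different map for each radius. A third phase space condition is introduced to accommodate these maps, and is then shown to imply Condition I.

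Here we keep only the range $V_0$ of the limiting map. New coefficient functionals are chosen by finite-dimensional duality, and they are normal and independent of the radius from the start. Identity (5) controls the error. The same identity performs the reduction to rank $\dim\Phi_\gamma$.

| In [1] | Here |
|---|---|
| Energy–momentum transfer, scaled functionals and their limits (Proposition 2.7, Lemma 2.8, Proposition 2.9) | Lemma 2 |
| Minimal-rank maps (Proposition 3.1) | Lemma 1 |
| The third phase space condition and its comparison with the others (Lemma 3.2, Proposition 3.3) | Lemma 1 again, and (2) |
| Averaging over the Lorentz group (Lemma 3.4) | Not needed |
| Rank of the limit map (Proposition 3.5) | Step 3 |
| Normal parts of functionals (Theorem A.1, Proposition 3.6) | Not needed |

**Further consequences.** The proof uses neither locality nor uniqueness of the vacuum, and the only symmetry it uses is time translation. It therefore applies unchanged to the larger scaling algebra of [4], where continuity under dilations is not imposed. Since Condition II is inherited, the theorem also applies to scaling limits of scaling limits, and $\dim\Phi_\gamma$ is nonincreasing along any such sequence.
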